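\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}

\title{Space and time dimensions of even and odd indefinite spectral triples
with applications to $K$-homology and flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bizi, Brouder and Besnard assigned space and time dimensions to even
indefinite spectral triples, proved that they add under tensor products, and
left the odd case open. We construct an associative tensor product for all
parities, under which the dimensions add in a group of order 32. This requires
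Krein-anti-self-adjoint Dirac operators as well as Krein-self-adjoint ones.

For an elliptic triple, the sum of the two dimensions is the degree of the Real
$K$-homology class of the Wick rotation. We prove that this class is invariant
under changes of the fundamental symmetry that satisfy a commutator estimate.

The dimensions $(t,s)$ are only defined up to a shift by $(4,4)$ modulo 8. We
show that the Dirac operator cannot remove this ambiguity. Two standard
indefinite tori have equivalent Dirac operators, charge conjugations and
chiralities if and only if they have the same $t+s$ and the same $t-s$ modulo
8. For example, signatures $(1,9)$ and $(5,5)$ are equivalent.
\end{abstract}

\section{Introduction}

The periodicity of real Clifford algebras enters noncommutative geometry
through the $KO$-dimension~\cite{Connes}. This number is read from a few signs,
it is additive under products, and it gives the degree of the $K$-homology
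class of a spectral triple. In pseudo-Riemannian signature, spinors form a
Krein space rather than a Hilbert space~\cite{Baum,Strohmaier}. Bizi, Brouder
and Besnard~\cite{BBB} showed that an even triple then has two dimensions $m$
and $n$ modulo 8. They interpreted these as the sum $t+s$ and the difference
$t-s$ of a time and a space dimension, and proved their additivity. They left
the extension to odd triples open, and as far as we know the later developments
of their framework~\cite{Bizi,BB} are also even-dimensional.

Our purpose is to complete this theory and to determine what the two dimensions
measure. We obtain the following results.
\begin{itemize}
\item There is an associative tensor product of indefinite spectral triples of
arbitrary parities. The dimensions add and take 32 values, of which 16 were
reached in Ref.~\cite{BBB} (Theorem~\ref{thprod}).
\item Elliptic triples are stable under this product. Their Wick rotations
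define Real $K$-homology classes of degree $t+s$, which are invariant under a
large class of changes of the fundamental symmetry (Theorems~\ref{thwick}
and~\ref{thindep}).
\item The dimensions are optimal in the following sense. Once the algebra and
the fundamental symmetry are forgotten, the integer $t+s$ and the class of
$t-s$ modulo 8 are complete invariants of the standard indefinite tori
(Theorem~\ref{thtori}).
\end{itemize}

Several ingredients are known. The group of order 32 comes from the
classification of graded algebras with anti-involution~\cite{Wall,Lounesto}.
The signs of pseudo-Riemannian triples in all dimensions were given, in other
conventions, by Paschke and Sitarz~\cite{PS} and by Bochniak and
Sitarz~\cite{BS}. The latter authors also identified the real structure of the
Wick rotation. Products involving odd \emph{Riemannian} triples were
constructed in Refs.~\cite{Vanhecke,DD,Farnsworth}, and we use their formulas
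for the Dirac operator. Van den Dungen, Paschke and Rennie~\cite{DPR,DR}
obtained $K$-homology classes by Wick rotation, for a fixed Hilbert space
structure. To our knowledge, the indefinite product in odd dimensions, the
invariance of the class and the classification of tori are new.

Section~\ref{seccliff} exhibits the obstruction met in odd dimensions.
Sections~\ref{secgen} and~\ref{secprod} define the dimensions and the tensor
product. Section~\ref{secwick} deals with the Wick rotation and
section~\ref{secfund} with its dependence on the fundamental symmetry. Flat
tori are classified in section~\ref{sectori}.

\section{Odd Clifford algebras}
\label{seccliff}

Let $\gamma^1,\dots,\gamma^d$ be irreducible complex gamma matrices, with
square $+1$ for the first $t$ indices and $-1$ for the remaining $s$. On the
torus $\bbR^d/2\pi\bbZ^d$ we take $D=i\gamma^\mu\partial_\mu$, which is the
West-coast convention of Ref.~\cite{BBB}. On the Fourier mode
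$k=(x,y)\in\bbZ^t\times\bbZ^s$, the operator $D^2$ is multiplication by
\[
q(k)=|x|^2-|y|^2 .
\]

Let $d$ be odd. Suppose that the spinor fields carry a non-degenerate Hermitian
form, with adjoint $\times$, such that $f^\times=\bar f$ for functions and
$D^\times=\nu D$ with $\nu=\pm1$. Let $f_\mu$ be the Fourier character of the
$\mu$-th coordinate. Then $f_\mu^\times Df_\mu-D=-\gamma^\mu$, so that
$(\gamma^\mu)^\times=\nu\gamma^\mu$. The product $\gamma^1\cdots\gamma^d$ is a
scalar $\omega$, with $\omega^2=(-1)^{s+d(d-1)/2}$. Its adjoint is
$\bar\omega=\nu(-1)^{d(d-1)/2}\omega$. Hence $|\omega|^2=\nu(-1)^s$, that is
\begin{equation}
\nu=(-1)^s. \label{nu}
\end{equation}

The tori of signatures $(1,3)$ and $(1,0)$ have Krein-self-adjoint Dirac
operators. By Eq.~\eqref{nu}, no choice of the form makes the Dirac operator of
their product, of signature $(2,3)$, Krein-self-adjoint. Multiplying it by $i$
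would exchange space and time and destroy the relation $D^2=D_1^2+D_2^2$. The
sign $\nu$ must therefore be allowed to vary. It is needed in physics too,
since the extra circle of Kaluza--Klein theory has signature $(0,1)$ and
$\nu=-1$.

\section{Generalization}
\label{secgen}

A Krein space $\calK$ has a Hermitian form $(\cdot,\cdot)$, linear in the
second variable, and a fundamental symmetry $\eta$. This is an involution for
which $\langle\phi,\psi\rangle=(\phi,\eta\psi)$ is a Hilbert scalar product.
The two adjoints are related by $X^\dagger=\eta X^\times\eta$. An
\emph{indefinite spectral triple} consists of:
\begin{enumerate}
\item A $*$-algebra $\calA$ with a bounded representation $\pi$ on $\calK$ such
that $\pi(a^*)=\pi(a)^\times$.
\item An anti-unitary operator $J$.
\item An operator $D$ on a dense subspace $\calD$, which is stable under all
the operators of the triple.
\item In the \emph{even} case, a self-adjoint involution $\chi$ that commutes
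with $\pi(\calA)$ and anticommutes with $D$.
\item Signs such that
\begin{align}
J^2&=\epsilon, & JD&=\epsilon'DJ, & J\chi&=\epsilon''\chi J, \label{releps}\\
J\eta&=\epsilon\kappa\,\eta J, & D^\times&=\epsilon'\kappa'D, &
\eta\chi&=\epsilon''\kappa''\chi\eta. \label{relkap}
\end{align}
In the even case $\epsilon'=\kappa'=1$. In the \emph{odd} case $\chi$,
$\epsilon''$ and $\kappa''$ are absent.
\end{enumerate}
The even case is the definition of Ref.~\cite{BBB}. We write
$\nu=\epsilon'\kappa'$. Adjoints of $D$ are taken on $\calD$, so that
$D^\dagger=\nu\eta D\eta$. The closure of $D$ is studied in
section~\ref{secwick}.

In terms of the anti-unitary operator $C=\eta J$, Eq.~\eqref{relkap} is
equivalent, given Eq.~\eqref{releps}, to
\begin{equation}
C^2=\kappa,\qquad CD=\kappa'D^\dagger C,\qquad C\chi=\kappa''\chi C.
\label{relC}
\end{equation}
Thus $C$ obeys the same kind of relations as $J$. We define $n$ from the signs
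$\epsilon,\epsilon',\epsilon''$, and $m$ from the signs
$\kappa,\kappa',\kappa''$, by Table~\ref{tabsigns}.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
$n$, $m$ & 0&1&2&3&4&5&6&7\\ \hline\hline
$\epsilon$, $\kappa$ &$+$&$+$&$-$&$-$&$-$&$-$&$+$&$+$\\ \hline
$\epsilon'$, $\kappa'$ &$+$&$-$&$+$&$+$&$+$&$-$&$+$&$+$\\ \hline
$\epsilon''$, $\kappa''$ &$+$&&$-$&&$+$&&$-$&\\ \hline
\end{tabular}
\caption{Connes' table of signs, used for both $n$ and $m$.\label{tabsigns}}
\end{table}

The numbers $m$ and $n$ have the same parity. The equations $t+s=m$ and $t-s=n$
modulo 8 therefore define a unique element $(t,s)$ of
\[
(\bbZ/8\times\bbZ/8)/\langle(4,4)\rangle\simeq\bbZ/8\times\bbZ/4,
\]
which we call the \emph{dimension} of the triple. The 16 odd values are listed
in Table~\ref{tabodd}. An odd triple has $\nu=1$ exactly when $m\equiv n$
modulo 4, in agreement with Eq.~\eqref{nu}.

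\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
 & $n=1$ & $n=3$ & $n=5$ & $n=7$\\ \hline\hline
$m=1$ & (1,0) & (2,7) & (3,6) & (0,1)\\ \hline
$m=3$ & (2,1) & (3,0) & (0,3) & (1,2)\\ \hline
$m=5$ & (3,2) & (0,5) & (1,4) & (2,3)\\ \hline
$m=7$ & (0,7) & (1,6) & (2,5) & (3,4)\\ \hline
\end{tabular}
\caption{The odd dimensions $(t,s)$, represented with $0\le t\le3$.
\label{tabodd}}
\end{table}

An \emph{isomorphism} is a bounded invertible linear map that sends $\calD$
onto $\calD'$, intertwines $\pi$, $D$, $J$ and $\chi$, and preserves the
Hermitian form up to an overall sign. It need not intertwine the fundamental
symmetries. We have $(\phi,J\psi)=\kappa(\psi,J\phi)$ and
$\chi^\times=\epsilon''\kappa''\chi$, so all the signs can be expressed without
$\eta$. The dimension is therefore invariant under isomorphisms when $D\ne0$.
When $D=0$, the signs $\epsilon'$ and $\kappa'$ are regarded as part of the
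data.

\section{Tensor product}
\label{secprod}

Let $S_1$ and $S_2$ be two indefinite spectral triples. Put $\Sigma=\bbC^2$ if
both are odd and $\Sigma=\bbC$ otherwise, and let $K_\Sigma$ be complex
conjugation on $\Sigma$. On the Hilbert space
$\calK_1\otimes\calK_2\otimes\Sigma$, with domain
$\calD_1\otimes\calD_2\otimes\Sigma$, we set
\begin{equation}
\pi=\pi_1\otimes\pi_2\otimes1,\qquad D=D_1\Gamma_1+D_2\Gamma_2,\qquad
J=u\,(J_1\otimes J_2\otimes K_\Sigma). \label{defprod}
\end{equation}
The operators $\Gamma_1$, $\Gamma_2$, $\chi$ and $u$ are given in
Table~\ref{tabprod}, where identity factors are omitted and the $\sigma^j$ are
the Pauli matrices on $\Sigma$.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|l|l|}
\hline
$S_1$, $S_2$ & $\Gamma_1$ & $\Gamma_2$ & $\chi$ & $u$ & Signs of $J$\\
\hline\hline
even, even & 1 & $\chi_1$ & $\chi_1\chi_2$ & $\chi_2^j$, $(-1)^j=\epsilon_1''$ &
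$\epsilon=(\epsilon_2'')^j\epsilon_1\epsilon_2$,\ \
$\epsilon''=\epsilon_1''\epsilon_2''$\\ \hline
even, odd & 1 & $\chi_1$ & & $\chi_1^j$, $(-1)^j=\epsilon_1''\epsilon_2'$ &
$\epsilon=(\epsilon_1'')^j\epsilon_1\epsilon_2$,\ \ $\epsilon'=(-1)^j$\\ \hline
odd, even & $\chi_2$ & 1 & & $\chi_2^j$, $(-1)^j=\epsilon_1'\epsilon_2''$ &
$\epsilon=(\epsilon_2'')^j\epsilon_1\epsilon_2$,\ \ $\epsilon'=(-1)^j$\\ \hline
odd, odd & $\sigma^1$ & $\sigma^2$ & $\sigma^3$ & $M$ &
$\epsilon=M\overline M\epsilon_1\epsilon_2$,\ \
$\epsilon''=-\epsilon_1'\epsilon_2'$\\ \hline
\end{tabular}
\caption{The tensor product. In the last row, $M=1,\sigma^1,\sigma^2,\sigma^3$
for $(\epsilon_1',\epsilon_2')=(+,-),(+,+),(-,-),(-,+)$, respectively.
\label{tabprod}}
\end{table}

The Krein structure is obtained by using the same table a second time. Let
$\tilde u$ be defined like $u$, with the signs $\kappa$ in place of the signs
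$\epsilon$. We put
\[
C=\zeta\,\tilde u\,(C_1\otimes C_2\otimes K_\Sigma),\qquad
\eta=CJ^{-1}=\zeta\,\tilde u\,(\eta_1\otimes\eta_2\otimes1)\,u^{-1},
\]
where $\zeta$ is a phase. The operator $\eta/\zeta$ is a product of involutions
that commute or anticommute, so its square is $\pm1$. We choose $\zeta$ such
that $\eta^2=1$. Being unitary, $\eta$ is then self-adjoint, and we define
$(\phi,\psi)=\langle\phi,\eta\psi\rangle$. Changing the sign of $\zeta$ gives
an isomorphic triple. For two even factors we recover the product of
Ref.~\cite{BBB}.

\begin{theorem}\label{thprod}
These data form an indefinite spectral triple $S_1\hat\otimes S_2$, whose
dimension is the sum of the dimensions of $S_1$ and $S_2$. The product is
associative up to isomorphism. It is symmetric up to isomorphism, except that
the exchange of two odd factors reverses the sign of $\chi$.
\end{theorem}

\begin{proof}
\emph{Additivity.} In each row of Table~\ref{tabprod}, the element $u$ is
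chosen so that
\begin{equation}
J(D_i\Gamma_i)J^{-1}=\epsilon'D_i\Gamma_i\qquad(i=1,2), \label{termwise}
\end{equation}
with $\epsilon'=1$ in the first and last rows. For instance, in the second row
$J$ multiplies $D_1$ by $(-1)^j$ and $\chi_1D_2$ by $\epsilon_1''\epsilon_2'$.
In the last row one uses $\overline{\sigma^2}=-\sigma^2$. Computing $J^2$ and
$J\chi J^{-1}$ gives the last column.

Adding 4 to $n_i$ reverses $\epsilon_i$ and no other sign. This reverses
$\epsilon$ and no other sign, so it adds 4 to $n$. It is thus enough to check
that $n=n_1+n_2$ when $n_i\in\{0,1,6,7\}$, where $\epsilon_i=1$. For these
values the last column gives the following, in either order of the factors:
\[
\begin{array}{c|ccc|ccc}
(n_1,n_2)&(0,0)&(0,6)&(6,6)&(1,1)&(1,7)&(7,7)\\ \hline
(\epsilon,\epsilon'')&(+,+)&(+,-)&(-,+)&(-,-)&(+,+)&(+,-)\\
n&0&6&4&2&0&6
\end{array}
\]
\[
\begin{array}{c|cccc}
(n_1,n_2)&(0,1)&(0,7)&(6,1)&(6,7)\\ \hline
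(\epsilon,\epsilon')&(+,-)&(+,+)&(+,+)&(-,-)\\
n&1&7&7&5
\end{array}
\]
Hence $n=n_1+n_2$.

By Eq.~\eqref{relC} for the factors, the same calculation applies to $C$. It
gives $C(D_i\Gamma_i)C^{-1}=\kappa'D_i^\dagger\Gamma_i$, and it shows that $C$
satisfies Eq.~\eqref{relC} with the signs of $m_1+m_2$. The phase $\zeta$ does
not affect these relations, and Eq.~\eqref{relkap} follows. Finally
$\pi(a^*)=\pi(a)^\times$, because $u$ and $\tilde u$ commute with $\pi$.

\emph{Associativity.} Consider $e$ even and $o$ odd factors in a fixed order.
Any bracketing of their product acts on $(\bigotimes_i\calK_i)\otimes\Sigma$,
where now $\dim\Sigma=2^{\lfloor o/2\rfloor}$. Let $\calE$ be the algebra
generated by $\operatorname{End}\Sigma$ and by the $\chi_i$ of the even
factors, treated as independent commuting involutions. Then
$D=\sum_iD_i\Gamma_i$, where $\Gamma_i$ and $\chi$ belong to $\calE$. Moreover,
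$J\in\calE\,(\bigotimes_iJ_i\otimes K_\Sigma)$ and
$\eta\in\calE\,(\bigotimes_i\eta_i)$. Equation~\eqref{termwise} holds for every
$i$, and so does $\eta D_i\Gamma_i\eta=\nu D_i^\dagger\Gamma_i$. These
relations follow from the commutation rules alone. After $D_i$ is moved to the
left, they become identities in $\calE$.

We represent $\calE$ faithfully on $(\bbC^2)^{\otimes e}\otimes\Sigma$. Each
even factor is replaced by $\bbC^2$ with $D_i=\sigma^1$ and $\chi_i=\sigma^3$,
and each odd factor by $\bbC$ with $D_i=1$. In this model $\calE$ is the
commutant of the $\chi_i$. Let $x_i$ be the image of $D_i\Gamma_i$, and for the
even factors put $y_i=\mathrm{i}\,x_i\chi_i$, where $\mathrm{i}^2=-1$. We
obtain $N=2e+o$ anticommuting self-adjoint involutions on a space of dimension
$2^{\lfloor N/2\rfloor}$, that is, an irreducible Clifford module.

Let $\omega$ be $(-\mathrm{i})^{\lfloor N/2\rfloor}$ times the product of these
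generators, taken in the order of the factors with $x_i$ before $y_i$. We claim
that $\omega=\chi$ for $N$ even and $\omega=1$ for $N$ odd. This holds for one
factor. For a product of two brackets, the four rows of Table~\ref{tabprod}
give $\omega=\chi_1\chi_2$, $\chi_1^2$, $\chi_2^2$ and
$-\mathrm{i}\sigma^1\sigma^2=\sigma^3$, respectively. The claim follows by
induction.

An irreducible complex Clifford module is unique for $N$ even, and is
determined by $\omega$ for $N$ odd. Two bracketings are therefore related by a
unitary $U$ that intertwines the $x_i$, the $y_i$ and $\omega$. It commutes
with $\chi_i=-\mathrm{i}\,x_iy_i$, so it belongs to $\calE$. The intertwining
relations are again identities in $\calE$. Hence $U$ intertwines $\pi$, $D$ and
$\chi$ on the original spaces.

By additivity, the two bracketings have the same signs. After transport by $U$,
their operators $J$ differ by an element of $\calE$ that commutes with every
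$x_i$ and $\chi_i$. This element is a scalar by irreducibility, and it is
absorbed in the phase of $U$. For the same reason their operators $\eta$ differ
by a scalar, which must be $\pm1$.

\emph{Symmetry.} Exchanging two factors multiplies $\omega$ by $-1$ if both are
odd and by $+1$ otherwise. The same argument then applies.
\end{proof}

There are two elementary odd triples on $L^2(S^1)$. Both have $\eta=1$, with
$J$ given by complex conjugation. The time circle has $D=i\partial$ and
$(m,n)=(1,1)$. The space circle has $D=\partial$ and $(m,n)=(1,7)$. The product
$\bbT^{t,s}$ of $t$ time circles and $s$ space circles is the torus of
section~\ref{seccliff}, and it has dimension $(t,s)$. Thus all 32 values occur.

On a time- and space-oriented spin manifold, the fibre operators defining $J$,
$\eta$ and $\chi$ are fixed up to scalars by their commutation with the gamma
matrices. Their signs are therefore those of the torus with the same signature.
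Hence the dimension of such a manifold is the class of its signature, in odd as
well as in even dimensions.

\section{Wick rotation}
\label{secwick}

In this section and the next, $\eta$ commutes with $\pi(\calA)$. We also assume
that $\calA$ has a conjugation such that $J\pi(a)J^{-1}=\pi(\bar a)$. For a
triple satisfying the order zero condition, this is achieved as usual by
passing to $\calA\otimes\calA^{\mathrm{op}}$. The norm closure $A$ of
$\pi(\calA)$ is then a Real $C^*$-algebra. We take $A$ and $\calK$ to be
separable. A real spectral triple in the ordinary sense, with the signs of $m$,
defines a class in the Real $K$-homology group
$KR^m(A)$~\cite{Connes,BJ,Kasparov}.

Following Refs.~\cite{Strohmaier,DPR}, we define on $\calD$
\[
\Delta=1+\tfrac12(DD^\dagger+D^\dagger D),\qquad
Q=D^2-(D^\dagger)^2=[D^2,\eta]\eta,\qquad
D_\eta=\tfrac{1-i}2D+\tfrac{1+i}2D^\dagger .
\]
The operator $D_\eta$ is the \emph{Wick rotation} of $D$. Note that $\Delta$
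commutes with $\eta$. Let $\calK^1$ be the completion of $\calD$ for the norm
$\|\psi\|_1=\langle\psi,\Delta\psi\rangle^{1/2}$. Both $D$ and $D^\dagger$
extend to bounded maps from $\calK^1$ to $\calK$. Below, $c$ denotes a positive
constant that may change from line to line.

We call the triple \emph{elliptic} if:
\begin{itemize}
\item[(E1)] $\Delta$ is essentially self-adjoint and $\pi(a)\Delta^{-1}$ is
compact for every $a$.
\item[(E2)] $\|Q\psi\|\le c\|\psi\|_1$ for $\psi\in\calD$.
\item[(E3)] $[D,\pi(a)]$ is bounded for every $a$.
\end{itemize}
A closed time- and space-oriented spin manifold is elliptic when $\eta$ comes
from a spacelike reflection. Indeed, $\Delta$ is then of Laplace type and $Q$
has order one~\cite{DPR}.

Part (ii) of the next theorem is a version of results of Refs.~\cite{DPR,BS}.
We include its short proof because our hypotheses differ.

\begin{theorem}\label{thwick}
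For an elliptic triple:
\begin{itemize}
\item[(i)] The closure of $D$ is Krein-self-adjoint if $\nu=1$ and
Krein-anti-self-adjoint if $\nu=-1$.
\item[(ii)] $D_\eta$ is self-adjoint on $\calK^1$, and
$(\calA,\calK,D_\eta,C,\chi)$ is a real spectral triple of $KO$-dimension $m$.
\item[(iii)] The product with another elliptic triple is elliptic, and its Wick
rotation is the product of the two Wick rotations.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $B=\eta D$ if $\nu=1$ and $B=i\eta D$ if $\nu=-1$. This operator is
symmetric and $\|B\psi\|\le\sqrt2\|\Delta\psi\|$. We have
$[\Delta,D]=\frac12[D^\dagger,D^2]=\frac12[D^\dagger,Q]$ and $Q^\dagger=-Q$.
Hence, by (E2),
\[
|\langle\psi,[\Delta,B]\psi\rangle|\le
\tfrac12\|D\eta\psi\|\,\|Q\psi\|+\tfrac12\|Q\eta\psi\|\,\|D^\dagger\psi\|
\le c\|\psi\|_1^2 .
\]
These are the hypotheses of Nelson's commutator theorem
\cite[Theorem X.37]{RS}. Thus $B$ is essentially self-adjoint, which is (i).

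(ii) We have $D_\eta^2=\Delta-1-\frac i2Q$. By (E2) and the Kato--Rellich
theorem, $D_\eta^2$ is essentially self-adjoint. So $(D_\eta\pm i)\calD$, which
contains $(D_\eta^2+1)\calD$, is dense, and $D_\eta$ is essentially
self-adjoint. The same identity shows that its graph norm is equivalent to
$\|\cdot\|_1$.

The commutator $[D^\dagger,\pi(a)]=\nu\eta[D,\pi(a)]\eta$ is bounded. Hence
$\pi(a)$ preserves $\calK^1$ and $[D_\eta,\pi(a)]$ is bounded. By (E1),
$\pi(a)\Delta^{-1}\pi(a)^\dagger$ is compact, so $\pi(a):\calK^1\to\calK$ is
compact. Finally, Eq.~\eqref{relC} and the antilinearity of $C$ give
$CD_\eta=\kappa'D_\eta C$.

(iii) The operator $D_1\Gamma_1$ anticommutes with $D_2\Gamma_2$ and with its
adjoint. Hence $\Delta=\Delta_1+\Delta_2-1$ and $Q=Q_1+Q_2$. The first sum is
essentially self-adjoint on the algebraic tensor product
\cite[Theorem VIII.33]{RS}. The operator
$(\Delta_1^{1/2}\otimes\Delta_2^{1/2})\Delta^{-1}$ is bounded and each
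$\pi_i(a_i)\Delta_i^{-1/2}$ is compact, which gives (E1). The inequalities
$Q_i^\dagger Q_i\le c\Delta_i$ give (E2), and (E3) is immediate. Lastly,
$D_\eta=(D_1)_{\eta_1}\Gamma_1+(D_2)_{\eta_2}\Gamma_2$, and $C$ was defined by
the product formula.
\end{proof}

\section{Change of fundamental symmetry}
\label{secfund}

A fundamental symmetry is an auxiliary choice, which in spacetime corresponds
to a family of observers. The scalar product, $D_\eta$ and $C$ all depend on
it. The class of the Wick rotation is an invariant of the indefinite geometry
only if it survives a change of this choice.

\begin{theorem}\label{thindep}
Consider a triple that is elliptic for $\eta$. Let $\eta'$ be another
fundamental symmetry of the same Krein space. Assume that it preserves $\calD$,
commutes with $\pi(\calA)$, has the same commutation relations as $\eta$ with
$J$ and $\chi$, and satisfies
\begin{equation}
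\|[\Delta,\eta']\psi\|+\|[D^2,\eta']\psi\|\le c\|\psi\|_1
\qquad(\psi\in\calD). \label{hyp}
\end{equation}
Then $D_{\eta'}$ is self-adjoint on $\calK^1$ for the scalar product defined by
$\eta'$. Together with $\eta'J$, it defines a real spectral triple with the
same class in $KR^m(A)$ as $D_\eta$.
\end{theorem}

Here $\Delta$ and $\|\cdot\|_1$ refer to $\eta$. We do not assume that $\eta'$
is close to $\eta$, nor that it is elliptic.

\begin{proof}
\emph{An algebra of operators.} Let $\calK^2$ be the domain of the closure of
$\Delta$, and let $\calK^{-1}\supset\calK$ be the dual of $\calK^1$. We regard
$\Delta$ and $W=D^2$ as bounded maps $\calK^1\to\calK^{-1}$, with
$\langle\phi,W\psi\rangle=\langle D^\dagger\phi,D\psi\rangle$.

Let $\calB$ be the set of bounded operators $X$ on $\calK$ with two properties.
First, $X$ and $X^\dagger$ are bounded on $\calK^1$, so that $X$ extends to
$\calK^{-1}$. Second, $[\Delta,X]$ and $[W,X]$ are bounded from $\calK^1$ to
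$\calK$. By the Leibniz rule, $\calB$ is a Banach algebra for the sum of these
five operator norms.

Put $G=\eta\eta'$. Since $\langle\phi,G\psi\rangle=(\phi,\eta'\psi)$, this
operator is positive and invertible. By Eq.~\eqref{hyp}, $\eta'$ is bounded on
$\calK^2$, hence on $\calK^1$ by interpolation. With (E2), this shows that
$G\in\calB$.

Let $z$ lie outside the spectrum of $G$ on $\calK$. For $\mu>0$ we have
\[
(\Delta+\mu)(G-z)(\Delta+\mu)^{-1}=G-z+[\Delta,G](\Delta+\mu)^{-1},
\]
and the last term has norm $O(\mu^{-1/2})$. Taking $\mu$ large, we see that
$G-z$ is invertible on $\calK^2$. By interpolation, $(G-z)^{-1}$ is bounded on
$\calK^1$, and so is its adjoint $(G-\bar z)^{-1}$. The identity
\[
[Y,(G-z)^{-1}]=-(G-z)^{-1}[Y,G](G-z)^{-1}\qquad(Y=\Delta,W)
\]
now shows that $(G-z)^{-1}\in\calB$. The spectrum of $G$ in $\calB$ is thus
contained in $(0,\infty)$. By holomorphic functional calculus,
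$\lambda\mapsto G^{\lambda/2}$ is a continuous map from $\bbR$ to $\calB$.

\emph{A path of Dirac operators.} Let $V=G^{\lambda/2}$ with $0\le\lambda\le1$.
This operator commutes with $\pi(\calA)$, $J$ and $\chi$. From
$\eta G\eta=G^{-1}$ we get $\eta V\eta=V^{-1}$. Define
\[
D_\lambda=VDV^{-1},\qquad D_\lambda^\dagger=V^{-1}D^\dagger V,\qquad
E_\lambda=\tfrac{1-i}2D_\lambda+\tfrac{1+i}2D_\lambda^\dagger .
\]
The $E_\lambda$ are symmetric operators on $\calK^1$, and they depend norm
continuously on $\lambda$ as maps $\calK^1\to\calK$. They satisfy
$CE_\lambda=\kappa'E_\lambda C$ and anticommute with $\chi$.

We have $E_0=D_\eta$. The operator $G^{1/2}$ is unitary from the scalar product
of $\eta'$ to that of $\eta$. It conjugates $\eta'$ into $\eta$, hence $\eta'J$
into $C$ and $D_{\eta'}$ into $E_1$. It is therefore enough to compare $E_0$
and $E_1$.

\emph{A uniform estimate.} Let $\psi\in\calK^1$. We compute
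$\langle V\psi,\Delta V^{-1}\psi\rangle$ in two ways. Commuting $V^{-1}$ with
$\Delta$ gives $\|\psi\|_1^2+O(\|\psi\|\,\|\psi\|_1)$. The definition of
$\Delta$ gives
\[
\|\psi\|^2+\tfrac12\langle VD_\lambda^\dagger\psi,D^\dagger V^{-1}\psi\rangle
+\tfrac12\langle DV\psi,V^{-1}D_\lambda\psi\rangle .
\]
The vectors $D^\dagger V^{-1}\psi$ and $DV\psi$ have norm at most
$c\|\psi\|_1$. Hence, uniformly in $\lambda$,
\begin{equation}
\|\psi\|_1\le c\,\big(\|D_\lambda\psi\|+\|D_\lambda^\dagger\psi\|+\|\psi\|\big).
\label{est1}
\end{equation}
On the other hand,
\[
\|E_\lambda\psi\|^2=\tfrac12\|D_\lambda\psi\|^2
+\tfrac12\|D_\lambda^\dagger\psi\|^2
+\operatorname{Im}\langle V\psi,WV^{-1}\psi\rangle .
\]
The last term equals
$\frac1{2i}\langle\psi,Q\psi\rangle
+\operatorname{Im}\langle V\psi,[W,V^{-1}]\psi\rangle$,
which is $O(\|\psi\|\,\|\psi\|_1)$. Combining this with Eq.~\eqref{est1} and
absorbing the error term, we obtain
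\begin{equation}
\|\psi\|_1\le c\,\big(\|E_\lambda\psi\|+\|\psi\|\big)\qquad(0\le\lambda\le1).
\label{est2}
\end{equation}

\emph{The homotopy.} By Eq.~\eqref{est2} and uniform continuity, there is a
$\delta>0$ such that $E_{\lambda'}-E_\lambda$ has relative bound at most $1/2$
with respect to $E_\lambda$ whenever $|\lambda-\lambda'|\le\delta$. We start
from $E_0$ and apply the Kato--Rellich theorem finitely many times. This shows
that every $E_\lambda$ is self-adjoint on $\calK^1$.

The resolvents $(E_\lambda\pm i)^{-1}$ are norm continuous in $\lambda$, by
Eq.~\eqref{est2} and the resolvent identity. Their products with $\pi(a)$ are
compact. The commutators $[E_\lambda,\pi(a)]$ are bounded and norm continuous,
because $V$ commutes with $\pi(a)$. The family $(E_\lambda)$ is thus an
unbounded Kasparov module over $C[0,1]$, with fixed $C$ and $\chi$. Its bounded
transform~\cite{BJ} is a homotopy of Real Fredholm modules, so $E_0$ and $E_1$
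have the same class~\cite{Kasparov}.
\end{proof}

On a closed manifold, $\Delta$ and $D^2$ have scalar principal symbols. Then
Eq.~\eqref{hyp} holds for every smooth field of fundamental symmetries,
including those that do not come from a spacelike reflection. On a non-compact
manifold, two families of observers may define inequivalent
norms~\cite{Doppler}. Such pairs lie outside the theorem.

If $\pi$ is unital, the class has a numerical index. Let $D_\eta^+$ be the
restriction of $D_\eta$ to positive chirality. The index is that of $D_\eta^+$
for $m=0,4$, the parity of $\dim\ker D_\eta$ for $m=1$, and the parity of
$\dim\ker D_\eta^+$ for $m=2$. By Theorem~\ref{thindep}, these numbers are the
same for $\eta$ and $\eta'$. Their type is governed by $m=t+s$, although it is
$n=t-s$ that is usually called the $KO$-dimension. For example, $\bbT^{1,1}$
has $n=0$ and $m=2$. The kernel of $D_\eta^+$ is spanned by one constant
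spinor, so the index is the non-zero element of $\bbZ/2$.

\section{Indefinite spectral triples of flat tori}
\label{sectori}

The signs do not distinguish $(t,s)$ from $(t+4,s-4)$. One could hope to
separate them by using the Dirac operator itself. We now show that this is
impossible, by a Krein-space analogue of Milnor's isospectral
tori~\cite{Milnor}. In this section the algebra of $\bbT^{t,s}$ is reduced to
$\bbC$, and $\calD$ is the space of smooth spinors.

\begin{theorem}\label{thtori}
Let $t,s,t',s'\ge1$. The triples $\bbT^{t,s}$ and $\bbT^{t',s'}$ are isomorphic
if and only if
\[
t+s=t'+s'\qquad\text{and}\qquad t-s\equiv t'-s'\pmod 8 .
\]
The isomorphism can then be chosen to preserve the Hermitian form exactly.
\end{theorem}

The proof matches the Fourier modes of the two tori by an arithmetic argument,
and then matches the Dirac operators on these modes by bounded boosts. We write
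$f\asymp g$ when $f/g$ lies between two positive constants that depend only on
the signatures. We use the following classical fact~\cite{Grosswald}: for
$s\ge5$, the number $r_s(j)$ of representations of $j\ge1$ as a sum of $s$
squares satisfies $r_s(j)\asymp j^{s/2-1}$.

\begin{lemma}
Let $t,s\ge1$, $\max(t,s)\ge5$ and $d=t+s$. For each $w\in\bbZ$, there are
infinitely many pairs $\{k,-k\}$ with $k\ne0$ and $q(k)=w$. If they are listed
by increasing Euclidean norm, the $j$-th pair satisfies
\[
|k_j|^2\asymp|w|+j^{2/(d-2)},
\]
uniformly in $w$ and $j$.
\end{lemma}

\begin{proof}
Changing the sign of $q$ if necessary, we may assume that $s\ge5$. Let $N(w,L)$
count the non-zero solutions $k=(x,y)$ with $|k|^2\le L$, where $L\ge1$. There
are $O(L^{t/2})$ choices of $x$, and for each of them $O(L^{s/2-1})$ choices of
$y$. Thus $N(w,L)\le c_1L^{d/2-1}$.

Now let $L\ge c_0(|w|+1)$, with $c_0\ge16$ large enough. The number of $x$ with
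$L/8\le|x|^2\le L/3$ is $\asymp L^{t/2}$. For each of them,
$L/16\le|x|^2-w\le L$ and $2|x|^2-w\le L$. So each contributes
$r_s(|x|^2-w)\asymp L^{s/2-1}$ solutions. Thus $N(w,L)\ge c_2L^{d/2-1}$.

The first bound gives $2j\le c_1|k_j|^{d-2}$, and clearly $|k_j|^2\ge|w|$. The
second bound gives $N(w,L)\ge2j$ when $L$ is a sufficiently large constant
multiple of $|w|+j^{2/(d-2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thtori}]
Assume that the two conditions hold. We may suppose that $t<t'$. Then $t'-t$ is
a multiple of 4, so that $t'\ge5$ and $s\ge5$. By Theorem~\ref{thprod}, the two
tori have the same signs.

\emph{Matching the modes.} For every $w$ and $j$, we match the $j$-th pairs of
the two lists given by the lemma. We also match $0$ with $0$. This gives a
bijection $\pm k\mapsto\pm k'$ such that
\begin{equation}
q'(k')=q(k),\qquad |k'|\asymp|k|. \label{match}
\end{equation}

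Let $\calK_k$ be the sum of the Fourier modes $k$ and $-k$. It is stable under
$D$, $J$, $\eta$ and $\chi$. These finite-dimensional spaces are mutually
orthogonal for both inner products. The Dirac operator is
\[
D=\sum_{\mu\le t}i\Gamma_\mu\partial_\mu+\sum_{\mu>t}\Gamma_\mu\partial_\mu,
\]
where the $\Gamma_\mu$ are constant anticommuting self-adjoint involutions. We
write $\Gamma(v)=\sum_\mu v_\mu\Gamma_\mu$.

Let $k=(x,y)\ne0$. Write $x=a\hat x$ and $y=b\hat y$, with $a,b\ge0$ and unit
vectors $\hat x\in\bbR^t$ and $\hat y\in\bbR^s$. A unit vector is chosen
arbitrarily when its coefficient vanishes. Let $Z=\pm1$ on the mode $\pm k$.
Then on $\calK_k$,
\[
D=a\alpha+ib\beta,\qquad\alpha=-Z\Gamma(\hat x),\qquad\beta=Z\Gamma(\hat y).
\]
The operators $\alpha$ and $\beta$ are self-adjoint involutions. They
anticommute with each other and with $\chi$. Since the commutation rules of $J$
and $\eta$ with $D$ hold term by term, we also have
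\begin{equation}
J\alpha=\epsilon'\alpha J,\qquad J\beta=-\epsilon'\beta J,\qquad
\eta\alpha=\nu\alpha\eta,\qquad\eta\beta=-\nu\beta\eta. \label{relab}
\end{equation}

\emph{Matching the operators.} Consider the finite group generated by $i$, $J$,
$\eta$, $\chi$, $\alpha$ and $\beta$, subject to their squares and commutation
rules. In the odd case $\chi$ is omitted. This group depends only on the signs.
It acts orthogonally on $\calK_k$ and on $\calK'_{k'}$, regarded as real vector
spaces of the same dimension. We show that the two characters agree.

An antilinear operator has zero real trace. A linear element is a power of $i$
times a monomial in $\eta,\chi,\alpha,\beta$, with each letter used at most
once. It suffices to show that every non-empty monomial has zero trace.
\begin{itemize}
\item If the monomial contains exactly one of $\alpha$ and $\beta$, the
contributions of the modes $k$ and $-k$ cancel.
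\item If it contains neither, it is $\eta$, $\chi$ or $\eta\chi$. Since
$t,s\ge1$, each of these anticommutes with some $\Gamma_\mu$.
\item If it contains both, suppose that $s\ge2$; the case $t\ge2$ is symmetric.
Take a unit vector $v\in\bbR^s$ orthogonal to $\hat y$. The matrices
$\Gamma(v)$ and $\Gamma(\hat y)$ have the same commutation signs with $\eta$,
$\chi$ and $\alpha$, and opposite ones with $\beta$. One of them therefore
anticommutes with the monomial.
\end{itemize}
In the last two cases the monomial anticommutes with an invertible operator, so
its trace vanishes.

The two representations are thus orthogonally equivalent. The equivalence
commutes with $i$, so it is a unitary map $U_k:\calK_k\to\calK'_{k'}$. It
intertwines $J$, $\eta$, $\chi$, $\alpha$ and $\beta$. The same argument
without $\alpha$ and $\beta$ gives a unitary $U_0$ on the constant spinors,
where $D=0$.

\emph{Boosts.} Put $X=i\alpha\beta$. This is a self-adjoint involution that
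anticommutes with $\alpha$ and $\beta$. By Eq.~\eqref{relab}, it commutes with
$J$ and anticommutes with $\eta$. It also commutes with $\chi$. For real
$\theta$, the operator $B_k=e^{\theta X/2}$ therefore preserves the Krein form
and commutes with $J$ and $\chi$. From
$X(\alpha\pm i\beta)=\mp(\alpha\pm i\beta)$ we get
\[
B_kDB_k^{-1}=e^{\theta X}D
=e^{-\theta}\,\frac{a+b}2\,(\alpha+i\beta)
+e^{\theta}\,\frac{a-b}2\,(\alpha-i\beta).
\]
Choose $e^{\theta}=(a+b)/(a'+b')$, where $a'$ and $b'$ are the numbers attached
to $k'$. Since $a^2-b^2=a'^2-b'^2$, the right-hand side equals
$a'\alpha+ib'\beta$. Hence $U_kB_k$ intertwines the two Dirac operators.

We have $a+b\asymp|k|$, so Eq.~\eqref{match} shows that
$\|B_k^{\pm1}\|=e^{|\theta|/2}$ is bounded uniformly in $k$. The direct sum $U$
of $U_0$ and of the $U_kB_k$ is thus bounded and invertible. It preserves the
Krein form. By Eq.~\eqref{match}, $U$ and $U^{-1}$ preserve the rapid decay of
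Fourier coefficients. So $U$ is the required isomorphism.

\emph{Converse.} Isomorphic tori have the same signs. Hence $t-s\equiv t'-s'$
and $d\equiv d'$ modulo 8, where $d=t+s$ and $d'=t'+s'$. Suppose that
$d'\ge d+8$.

Consider the non-zero singular values of $D$ on $\ker D^2$, in increasing
order. They are the min-max values of
$\|D\psi\|/\operatorname{dist}(\psi,\ker D)$ on $\ker D^2/\ker D$, so an
isomorphism changes them by bounded factors. On a mode $k\ne0$ with $q(k)=0$,
we have $D^2=0$ and $DD^\dagger+D^\dagger D=2|k|^2$. This mode contributes the
value $\sqrt2|k|$, with multiplicity half the spinor dimension.

For the first torus, the number of values below $L$ is therefore $O(L^d)$. For
the second it is $\asymp L^{d'-2}$ for large $L$, by the lemma, which applies
because $d'\ge10$. Since $d'-2>d$, this is a contradiction. By symmetry,
$d=d'$.
\end{proof}

In particular, the Lorentzian torus $\bbT^{1,9}$ is isomorphic to the split
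torus $\bbT^{5,5}$. In odd dimension, $\bbT^{1,6}$ is isomorphic to
$\bbT^{5,2}$. No invariant of the Krein space, $D$, $J$ and $\chi$, additive or
not, can remove the ambiguity $(4,4)$.

The fundamental symmetry of the second torus, pulled back by $U$, preserves
each $\calK_k$. It thus commutes with $\Delta$ and $D^2$ and satisfies
Eq.~\eqref{hyp}. Restricting the choice of fundamental symmetry as in
Theorem~\ref{thindep} does not help either. There is no conflict with
Strohmaier's recovery of the signature from spectral data~\cite{Strohmaier},
which uses a fundamental symmetry adapted to the algebra of functions.

\section{Conclusion}

The space and time dimensions of Ref.~\cite{BBB} extend to odd triples once $D$
is allowed to be Krein-anti-self-adjoint. The product is then governed by a
single table, applied once to $J$ and once to $\eta J$. The sum $t+s$ is the
degree of a $K$-homology class that survives changes of the fundamental
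symmetry. On the standard indefinite tori, the Dirac operator determines the
integer $t+s$ and the class of $t-s$ modulo 8, and nothing more.

We do not know whether two elliptic fundamental symmetries that violate
Eq.~\eqref{hyp} can give different classes. It would also be interesting to
extend Theorem~\ref{thtori} to other lattices, where the values of $D^2$ carry
further arithmetic information.

\begin{thebibliography}{99}

\bibitem{Connes} A.~Connes, Noncommutative geometry and reality,
J. Math. Phys. 36 (1995) 6194.

\bibitem{Baum} H.~Baum, Spin-Strukturen und Dirac-Operatoren \"uber
pseudoriemannschen Mannigfaltigkeiten, Teubner, Leipzig, 1981.

\bibitem{Strohmaier} A.~Strohmaier, On noncommutative and pseudo-Riemannian
geometry, J. Geom. Phys. 56 (2006) 175, arXiv:math-ph/0110001.

\bibitem{BBB} N.~Bizi, C.~Brouder, F.~Besnard, Space and time dimensions of
algebras with applications to Lorentzian noncommutative geometry and quantum
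electrodynamics, arXiv:1611.07062.

\bibitem{Bizi} N.~Bizi, Semi-Riemannian noncommutative geometry, gauge theory,
and the standard model of particle physics, Ph.D. thesis, Paris, 2018.

\bibitem{BB} F.~Besnard, C.~Brouder, Noncommutative geometry, the Lorentzian
Standard Model and its B-L extension, arXiv:2010.04960.

\bibitem{Wall} C.~T.~C.~Wall, Graded algebras, anti-involutions, simple groups
and symmetric spaces, Bull. Amer. Math. Soc. 74 (1968) 198.

\bibitem{Lounesto} P.~Lounesto, Scalar products of spinors and an extension of
Brauer--Wall groups, Found. Phys. 11 (1981) 721.

\bibitem{PS} M.~Paschke, A.~Sitarz, Equivariant Lorentzian spectral triples,
arXiv:math-ph/0611029.

\bibitem{BS} A.~Bochniak, A.~Sitarz, Finite pseudo-Riemannian spectral triples
and the standard model, arXiv:1804.09482.

\bibitem{Vanhecke} F.~J.~Vanhecke, On the product of real spectral triples,
Lett. Math. Phys. 50 (1999) 157.

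\bibitem{DD} L.~D\k{a}browski, G.~Dossena, Product of real spectral triples,
arXiv:1011.4456.

\bibitem{Farnsworth} S.~Farnsworth, The graded product of real spectral
triples, arXiv:1605.07035.

\bibitem{DPR} K.~van den Dungen, M.~Paschke, A.~Rennie, Pseudo-Riemannian
spectral triples and the harmonic oscillator, J. Geom. Phys. 73 (2013) 37.

\bibitem{DR} K.~van den Dungen, A.~Rennie, Indefinite Kasparov modules and
pseudo-Riemannian manifolds, arXiv:1503.06916; addendum by K.~van den Dungen,
arXiv:1807.11856.

\bibitem{BJ} S.~Baaj, P.~Julg, Th\'eorie bivariante de Kasparov et op\'erateurs
non born\'es dans les $C^*$-modules hilbertiens, C. R. Acad. Sci. Paris 296
(1983) 875.

\bibitem{Kasparov} G.~G.~Kasparov, The operator $K$-functor and extensions of
$C^*$-algebras, Math. USSR Izv. 16 (1981) 513.

\bibitem{RS} M.~Reed, B.~Simon, Methods of Modern Mathematical Physics,
Vols.~I and II, Academic Press, New York, 1972 and 1975.

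\bibitem{Doppler} F.~Besnard, N.~Bizi, Doppler shift in semi-Riemannian
signature and the non-uniqueness of the Krein space of spinors,
arXiv:1806.11283.

\bibitem{Milnor} J.~Milnor, Eigenvalues of the Laplace operator on certain
manifolds, Proc. Natl. Acad. Sci. USA 51 (1964) 542.

\bibitem{Grosswald} E.~Grosswald, Representations of Integers as Sums of
Squares, Springer, New York, 1985.

\end{thebibliography}

\end{document}
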